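\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{defi}{Definition}

\begin{document}

\title[Row sequences of Hermite-Pad\'e approximants]
{A short proof of a Montessus de Ballore type theorem for row
sequences of Hermite-Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Montessus de Ballore Theorem, Hermite-Pad\'e approximation,
incomplete Pad\'e approximation, Schwarz's lemma}

\subjclass[2020]{Primary 41A21, 41A28; Secondary 41A25}

\begin{abstract}
We give a short, self-contained proof of the theorem of J. Cacoq,
B. de la Calle Ysern, and G. L\'opez Lagomasino on the convergence of
row sequences of Hermite-Pad\'e approximants. We first show that the
numerators are locally bounded. Schwarz's lemma then gives the rates
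of convergence of both the approximants and their common denominators.
The proof also shows that the rate for the approximants is exact at
all but finitely many points.
\end{abstract}

\maketitle

\section{Introduction}

Consider $d$ formal power series
\[
f_k(z)=\sum_{j=0}^\infty \phi_{k,j}\,z^j,\qquad k=1,\dots,d.
\]
Write $\mathbf f=(f_1,\dots,f_d)$ and let $R_0(\mathbf f)$ be the
least of their radii of convergence. A nonzero multi-index
$\mathbf m=(m_1,\dots,m_d)\in\mathbb Z_+^d$ is fixed throughout, and
$|\mathbf m|=m_1+\dots+m_d$.

\begin{defi}\label{defHP}
For every $n\ge|\mathbf m|$ choose polynomials $Q,P_1,\dots,P_d$ with
\begin{itemize}
\item[a.1)] $Q\not\equiv0$, \ $\deg Q\le|\mathbf m|$, \
$\deg P_k\le n-m_k$,
\item[a.2)] $Qf_k-P_k=O(z^{n+1})$,
\end{itemize}
for $k=1,\dots,d$. The fractions $R_{n,\mathbf m,k}=P_k/Q$ form a
Hermite-Pad\'e approximant of type $(n,\mathbf m)$. We write
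$Q_{n,\mathbf m}$ for what remains of $Q$ after dividing by the
greatest common divisor of $Q,P_1,\dots,P_d$.
\end{defi}

For $d=1$ this is a row of the Pad\'e table, the subject of the
classical theorem of R. de Montessus de Ballore \cite{Mon}.
P.R. Graves-Morris and E.B. Saff \cite{GS} extended that theorem to
systems which are polewise independent in a common disk. J. Cacoq,
B. de la Calle Ysern, and G. L\'opez Lagomasino \cite{CCL} weakened
the hypothesis and assigned to each component its own disk of
convergence. Their result requires some notation.

We call a polynomial \emph{normalized} if it has the form
\begin{equation}\label{normal}
\prod_{|\zeta_j|\le1}(z-\zeta_j)
\prod_{|\zeta_j|>1}\left(1-\frac z{\zeta_j}\right).
\end{equation}
Each nonzero polynomial is a constant multiple of exactly one
normalized polynomial, and products of normalized polynomials are
normalized. Hence any rational function can be written as $A\,U/V$
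with $U,V$ normalized, and the constant $A$ does not depend on the
representation. Let $A_{n,k}$ be this constant for
$R_{n+1,\mathbf m,k}-R_{n,\mathbf m,k}$, and put
\begin{equation}\label{radius}
R_k^*=\Big(\limsup_{n\to\infty}|A_{n,k}|^{1/n}\Big)^{-1},\qquad
D_k^*=\{z:|z|<R_k^*\}.
\end{equation}
These are the $R^*_{|\mathbf m|}(f_k)$ and $D^*_{|\mathbf m|}(f_k)$ of
\cite{CCL}. The function $f_k$ is meromorphic in $D_k^*$, as will be
shown in Proposition~\ref{key}.

\begin{defi}\label{defpole}
A point $a$ is a pole of $\mathbf f$ in
$\mathbf D^*=(D_1^*,\dots,D_d^*)$ if, for some $k$, it lies in $D_k^*$
and is a pole of $f_k$. Its order $\tau(a)$ is the highest order that
occurs for such $k$. Among the indices giving that order, $k(a)$ is
one with the largest $R_k^*$. The set of these poles is denoted by
$\mathcal P$.
\end{defi}

The content $\sigma(B)$ of a plane set $B$ is the infimum of the sum of
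the radii over all countable coverings of $B$ by disks. A compact set
$K$ is $\sigma$-regular if $\sigma(K\cap U)>0$ for every open disk $U$
centered on $K$. In particular, such a set has no isolated points. We
use $\|\cdot\|_K$ for the sup norm on $K$ and $\|\cdot\|$ for the
coefficient norm of a polynomial.

\medskip

\noindent{\bf Cacoq/de la Calle/L\'opez Theorem.} {\em Let
$R_0(\mathbf f)>0$ and $\sum_{a\in\mathcal P}\tau(a)=|\mathbf m|$. Put
$\mathcal Q(z)=\prod_{a\in\mathcal P}(z-a)^{\tau(a)}$ and take
$Q_{n,\mathbf m}$ monic. Then
\begin{equation}\label{rateQ}
\limsup_{n\to\infty}\|\mathcal Q-Q_{n,\mathbf m}\|^{1/n}\le
\theta:=\max_{a\in\mathcal P}\frac{|a|}{R^*_{k(a)}}.
\end{equation}
For each $k$ and each compact set $K\subset D_k^*\setminus\mathcal P$,
\begin{equation}\label{rateR}
\limsup_{n\to\infty}\|f_k-R_{n,\mathbf m,k}\|_K^{1/n}\le
\frac{\|z\|_K}{R_k^*},
\end{equation}
and equality holds if $K$ is $\sigma$-regular.}

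\medskip

In \cite{CCL}, inequality \eqref{rateQ} is stated for polynomials
normalized as in \eqref{normal} and proved for monic ones. We prove
both versions, the former when no pole lies on the unit circle.
Without that proviso the former can fail, because \eqref{normal} is
discontinuous when a zero crosses the circle (see
Section~\ref{example}).

The proof in \cite{CCL} begins with convergence in $\sigma$-content.
It identifies the limit with the help of a lemma of A.A. Gonchar
\cite{gon}, and estimates principal parts by a theorem of Gonchar and
L.D. Grigorjan \cite{GG}. It then follows the individual zeros of the
denominators by means of two indicators and two inductions. The later
papers \cite{CCL2,BLZ} work with the more general notion of system
pole and prove converse results as well. The direct argument in
\cite[Section 2]{BLZ} uses Hermite's integral formula and induction on
the order of each pole. Its bounds involve radii defined by polynomial
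combinations of the $f_k$, which would still have to be compared with
\eqref{radius}.

Our purpose is to prove the theorem without these tools. The idea is
to bound the \emph{numerators} before proving that anything converges.
Since they are polynomials, a bound on one well-chosen circle is a
bound on the whole disk. Montel's theorem then continues $f_k$
meromorphically, and Schwarz's lemma turns the same bound into a
geometric estimate of the linearized error. That estimate gives
\eqref{rateQ} near the poles and \eqref{rateR} away from them.

Several ingredients are borrowed. The normalization \eqref{normal}, the
identity \eqref{tele} below, and the device of keeping a distance of
order $n^{-2}$ from the zeros of the $n$th denominator are taken from
\cite{CCL}, which follows Gonchar \cite{gon2}. Montel's theorem is
applied to numerators in the same way by K. Beauduin
\cite[Theorem 3.1]{Bea}, for another family of approximants. Related
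estimates of the linearized error, adapted from work of S.P. Suetin,
appear in \cite[Section 2]{Lop}. Evaluating that error at the poles is
a standard route to Montessus' theorem (see \cite{Saff,GS}), and we
recover the denominator from its derivatives at the poles as in
\cite[Section 2.2]{BLZ}.

Section~\ref{polys} contains an elementary lemma, and
Section~\ref{incomplete} the estimates for a single function. The
theorem is proved, in a slightly stronger form, in
Section~\ref{simultaneous}. Section~\ref{complements}, which the proof
does not use, recovers the description of $D_k^*$ in terms of
$\sigma$-content and gives an example. The letters $C$ and $c$ stand
for positive constants independent of $n$.

\section{Normalized polynomials}\label{polys}

Let $\mathcal N_m$ be the set of normalized polynomials of degree at
most $m$.

\begin{lem}\label{lemN}
\begin{itemize}
\item[i)] If $Q\in\mathcal N_m$, then $|Q(z)|\le(1+|z|)^m$. If,
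moreover, $z$ is at distance at least $\delta\in(0,1]$ from the zeros
of $Q$, then $|Q(z)|\ge\big(\delta/(1+|z|)\big)^m$.
\item[ii)] Every sequence in $\mathcal N_m$ has a subsequence that
converges to a nonzero polynomial.
\end{itemize}
\end{lem}

\begin{proof}
The factor of \eqref{normal} that vanishes at $\zeta$ has modulus
$t/\max\{1,|\zeta|\}$, where $t=|z-\zeta|$. This is at most $1+|z|$.
If $t\ge\delta$, it is at least
$\min\{t,\,t/(|z|+t)\}\ge\delta/(1+|z|)$. This proves i). For ii), note
that each member of $\mathcal N_m$ is a product of exactly $m$ elements
of the set $\{z-\zeta:|\zeta|\le1\}\cup\{1-\eta z:|\eta|\le1\}$, which
is compact and does not contain the zero polynomial.
\end{proof}

\section{Incomplete Pad\'e approximants}\label{incomplete}

In this section $f$ is a formal power series and $m\ge m^*\ge0$ are
integers. For each $n\ge m$ we are given polynomials $P_n,Q_n$,
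possibly with common factors, such that
\begin{itemize}
\item[b.1)] $Q_n\in\mathcal N_m$, \ $\deg P_n\le n-m^*$,
\item[b.2)] $Q_nf-P_n=O(z^{n+1})$.
\end{itemize}
The fractions $R_n=P_n/Q_n$ are the incomplete Pad\'e approximants of
\cite{CCL}. The polynomial
\[
Q_nP_{n+1}-Q_{n+1}P_n=Q_{n+1}(Q_nf-P_n)-Q_n(Q_{n+1}f-P_{n+1})
\]
has degree at most $n+1+m-m^*$ and is divisible by $z^{n+1}$. Thus
\begin{equation}\label{tele}
R_{n+1}-R_n=A_n\,\frac{z^{n+1}q_n}{Q_nQ_{n+1}},\qquad
A_n\in\mathbb C,\quad q_n\in\mathcal N_{m-m^*}.
\end{equation}
As in \eqref{radius}, put $1/R^*=\limsup_{n}|A_n|^{1/n}$ and
$D^*=\{z:|z|<R^*\}$.

\begin{propo}\label{key}
Let $R^*>0$. Then $f$ converges near the origin and extends
meromorphically to $D^*$. If $0<r<R^*$ and $h$ is a polynomial such
that $hf$ has no poles in $|z|\le r$, then
\begin{equation}\label{schwarz}
|h\,(Q_nf-P_n)(z)|\le C\left(\frac{|z|}{r}\right)^{n+1},
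\qquad |z|\le r,\quad n\ge m.
\end{equation}
\end{propo}

\begin{proof}
Fix $0<r<R^*$ and take $N>m$ with $\sum_{n\ge N}2m/n^2<R^*-r$. The
intervals of radius $n^{-2}$ centered at the moduli of the zeros of
$Q_n$, $n\ge N$, have total length less than $R^*-r$. Hence some
$\rho\in(r,R^*)$ belongs to none of them. By \eqref{tele} and
Lemma~\ref{lemN}\,i),
\[
|R_{n+1}(z)-R_n(z)|\le C\,n^{4m}|A_n|\,\rho^n,
\qquad |z|=\rho,\quad n\ge N.
\]
The right-hand side is summable because $\rho<R^*$. So the $R_n$,
$n\ge N$, are uniformly bounded on the circle $|z|=\rho$, and so are
the polynomials $P_n=Q_nR_n$. By the maximum principle,
\begin{equation}\label{bounded}
|P_n(z)|\le C,\qquad |z|\le\rho,\quad n\ge m.
\end{equation}

By Lemma~\ref{lemN}\,ii) and Montel's theorem, there is a subsequence
along which $Q_n\to Q\not\equiv0$ and $P_n\to P$ locally uniformly in
$|z|<\rho$. Letting $n\to\infty$ in each Taylor coefficient of b.2), we
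get $Qf=P$ as formal series. In particular, $P$ vanishes at the origin
to at least the same order as $Q$. Thus $P/Q$ is holomorphic at the
origin, with Taylor series $f$, and meromorphic in $|z|<\rho$. Since
$r$ is arbitrary, the first assertion follows.

Finally, the functions $Q_n\cdot(hf)-hP_n$ are holomorphic on
$|z|\le r$, and uniformly bounded there by \eqref{bounded} and
Lemma~\ref{lemN}\,i). By b.2), the $n$th of them vanishes at the origin
to order at least $n+1$. Schwarz's lemma gives \eqref{schwarz}.
\end{proof}

The estimate from below is a direct consequence of \eqref{tele}.

\begin{lem}\label{lower}
There are an infinite set of indices $\Lambda$, along which
$|A_n|^{1/n}\to1/R^*$, and a set $E$ of at most $m-m^*$ points with the
following property. For each compact set $B\subset\mathbb C\setminus E$
and all large $n\in\Lambda$,
\[
|R_{n+1}(z)-R_n(z)|\ge c\,|A_n|\,|z|^{n+1},
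\qquad z\in B,\quad (Q_nQ_{n+1})(z)\ne0.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lemN}\,ii), we can choose $\Lambda$ so that both
$|A_n|^{1/n}\to1/R^*$ and $q_n\to q\not\equiv0$ along it. Let $E$ be
the set of zeros of $q$. On $B$ we have $|q_n|\ge c$ for large
$n\in\Lambda$, and $|Q_nQ_{n+1}|\le C$. Now apply \eqref{tele}.
\end{proof}

\section{Simultaneous approximation}\label{simultaneous}

We return to the notation of the Introduction.

\begin{thm}\label{main}
Let $R_0(\mathbf f)>0$ and $\sum_{a\in\mathcal P}\tau(a)=|\mathbf m|$.
\begin{itemize}
\item[i)] For large $n$ we have $\deg Q_{n,\mathbf m}=|\mathbf m|$, and
\eqref{rateQ} holds with $Q_{n,\mathbf m}$ monic.
\item[ii)] Inequality \eqref{rateR} holds for each $k$ and each compact
set $K\subset D_k^*\setminus\mathcal P$.
\item[iii)] For each $k$ there is a set $E_k$ of at most
$|\mathbf m|-m_k$ points such that
\[
\limsup_{n\to\infty}|(f_k-R_{n,\mathbf m,k})(z)|^{1/n}
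=\frac{|z|}{R_k^*},
\qquad z\in D_k^*\setminus(\mathcal P\cup E_k).
\]
Equality holds in \eqref{rateR} if $K$ has no isolated points, and so
whenever $K$ is $\sigma$-regular.
\item[iv)] If no point of $\mathcal P$ lies on the unit circle, then
\eqref{rateQ} also holds with $\mathcal Q$ and $Q_{n,\mathbf m}$
normalized as in \eqref{normal}.
\end{itemize}
\end{thm}

\begin{proof}
Conditions a.1)--a.2) survive the cancellation of a common factor that
does not vanish at the origin. So $R_{n,\mathbf m,k}=P_{n,k}/Q_n$ for a
solution of a.1)--a.2) in which $Q_n$ is the normalized multiple of
$z^{\lambda_n}Q_{n,\mathbf m}$, for some $\lambda_n\ge0$. For each $k$,
Section~\ref{incomplete} applies to $f_k$, $P_{n,k}$, $Q_n$, with
$m=|\mathbf m|$, $m^*=m_k$, and $R^*=R_k^*$. Given $k$ and $r<R_k^*$,
we always take for $h$ in \eqref{schwarz} the monic polynomial whose
zeros are the poles of $f_k$ in $|z|\le r$, with their multiplicities.

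\smallskip

i) Let $a\in\mathcal P$, $k=k(a)$, and $|a|<r<R_k^*$. Then $F=hf_k$
does not vanish at $a$, while $h$ has there a zero of order $\tau(a)$.
Dividing \eqref{schwarz} by $F$, we obtain, for small $\delta>0$,
\[
\left|Q_n(z)-\frac{hP_{n,k}}{F}(z)\right|\le
C\left(\frac{|a|+\delta}{r}\right)^n,\qquad |z-a|\le\delta.
\]
The derivatives of $hP_{n,k}/F$ of order less than $\tau(a)$ vanish at
$a$. Apply Cauchy's inequalities, take $n$th roots, and then let
$\delta\to0$ and $r\to R_k^*$. This gives
\begin{equation}\label{jets}
\limsup_{n\to\infty}|Q_n^{(j)}(a)|^{1/n}\le\frac{|a|}{R^*_{k(a)}}
\le\theta,\qquad a\in\mathcal P,\quad 0\le j<\tau(a).
\end{equation}

Since $\deg\mathcal Q=|\mathbf m|$, we can write
\[
Q_n=c_n\mathcal Q+S_n,\qquad c_n\in\mathbb C,\quad
\deg S_n<|\mathbf m|.
\]
For the $|\mathbf m|$ pairs $(a,j)$ in \eqref{jets} we have
$S_n^{(j)}(a)=Q_n^{(j)}(a)$, and $\max_{(a,j)}|S^{(j)}(a)|$ is a norm
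on the polynomials $S$ of degree less than $|\mathbf m|$. Therefore
$\limsup_n\|S_n\|^{1/n}\le\theta<1$. By Lemma~\ref{lemN}\,ii), no
subsequence of $Q_n$ tends to zero, so $|c_n|\ge c$ for large $n$. For
such $n$ the polynomial $Q_n/c_n=\mathcal Q+S_n/c_n$ is monic of degree
$|\mathbf m|$, and it tends to $\mathcal Q$ at the rate \eqref{rateQ}.
As $\mathcal Q(0)\ne0$, we have $\lambda_n=0$ for large $n$, and then
$Q_n/c_n=Q_{n,\mathbf m}$.

\smallskip

ii) Take $\|z\|_K<r<R_k^*$. Neither $h$ nor $\mathcal Q$ vanishes on
$K$, so $|hQ_n|\ge c$ on $K$ for large $n$. Dividing \eqref{schwarz} by
$hQ_n$ yields
$\|f_k-R_{n,\mathbf m,k}\|_K\le C(\|z\|_K/r)^{n+1}$. Take $n$th roots
and let $r\to R_k^*$.

\smallskip

iii) Let $E_k$ be the set given by Lemma~\ref{lower} and let
$z\in D_k^*\setminus(\mathcal P\cup E_k)$. Then $Q_n(z)\neq0$ for large
$n$. By that lemma and the triangle inequality,
\[
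\frac{|z|}{R_k^*}\le
\limsup_{n\to\infty}|(R_{n+1,\mathbf m,k}-R_{n,\mathbf m,k})(z)|^{1/n}
\le\limsup_{n\to\infty}|(f_k-R_{n,\mathbf m,k})(z)|^{1/n}.
\]
The reverse inequality is ii) with $K=\{z\}$. If $K$ has no isolated
points, then $K\setminus E_k$ is dense in $K$. Taking the supremum over
$z\in K\setminus E_k$ gives equality in \eqref{rateR}.

\smallskip

iv) Let $\widetilde{\mathcal Q}$ be the normalized multiple of
$\mathcal Q$. On the unit circle $\mathbb T$ we have, for large $n$,
\[
Q_n/\widetilde{\mathcal Q}=\gamma_n(1+\varepsilon_n),\qquad
\varepsilon_n=S_n/(c_n\mathcal Q),\qquad
\limsup_{n\to\infty}\|\varepsilon_n\|_{\mathbb T}^{1/n}\le\theta,
\]
where $\gamma_n$ is a constant. By Rouch\'e's theorem, $Q_n$ eventually
has no zeros on $\mathbb T$ and as many inside as $\mathcal Q$. So
$Q_n/\widetilde{\mathcal Q}$ is a product of factors
$(1-\zeta/z)^{\pm1}$, $|\zeta|<1$, and $(1-z/\zeta)^{\pm1}$,
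$|\zeta|>1$. Each of these has a continuous logarithm with mean zero on
$\mathbb T$. It follows that
\[
\gamma_n=\exp\left(-\frac1{2\pi}\int_0^{2\pi}
\log\big(1+\varepsilon_n(e^{it})\big)\,dt\right)
=1+O(\|\varepsilon_n\|_{\mathbb T}).
\]
Hence
$\|Q_n-\widetilde{\mathcal Q}\|\le C\|\varepsilon_n\|_{\mathbb T}$,
which completes the proof.
\end{proof}

\section{A complement and an example}\label{complements}

\subsection{On the radius $R^*$}

Recall that $R_n$ converges to $\varphi$ in $\sigma$-content in a disk
$D$ if $\sigma\{z\in K:|R_n(z)-\varphi(z)|>\varepsilon\}\to0$ for every
compact set $K\subset D$ and every $\varepsilon>0$. In \cite{CCL} the
disk $D^*$ is also characterized in these terms. The characterization
follows quickly from Section~\ref{incomplete}, so Theorem~\ref{main} is
proved whichever description is taken as the definition.

\begin{propo}\label{content}
In the setting of Section~\ref{incomplete}, $R_n$ converges to $f$ in
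$\sigma$-content in $D^*$, and it does not converge in $\sigma$-content
in any larger disk centered at the origin.
\end{propo}

\begin{proof}
Let $K\subset D^*$ be compact and $\|z\|_K<r<R^*$. Take
$h\in\mathcal N_\ell$, for a suitable $\ell$, such that $hf$ has no
poles in $|z|\le r$. Remove from $K$ the disks of radius $1/n$ about
the zeros of $hQ_n$, whose union has content at most $(m+\ell)/n$. On
the rest of $K$, \eqref{schwarz} and Lemma~\ref{lemN}\,i) give
$|f-R_n|\le Cn^{m+\ell}(\|z\|_K/r)^n$, which tends to zero.

A larger disk contains a closed disk
$B\subset\{|z|>R^*\}\setminus E$, with $E$ as in Lemma~\ref{lower}. For
large $n\in\Lambda$ we have $|R_{n+1}-R_n|>2$ on $B$ outside a finite
set. So, for any $\varphi$, the sets where $|R_n-\varphi|>1$ and where
$|R_{n+1}-\varphi|>1$ cover $B$ up to a finite set. Since $\sigma$ is
subadditive and $\sigma(B)>0$, convergence is impossible.
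\end{proof}

\subsection{On the restrictions in Theorem \ref{main}}\label{example}

Take $\mathbf m=(1,0)$ and
\[
f_k(z)=\frac1{1-z}+\frac{b_k}{1-z/2},\qquad b_1=1,\quad b_2=3.
\]
The only condition on the denominator is that the coefficient of $z^n$
in $Q_nf_1$ vanish. Thus $Q_n(z)=1-\alpha_nz$ with
$\alpha_n=(1+2^{-n})/(1+2^{1-n})<1$. For $j\ge1$, the coefficient of
$z^j$ in $Q_nf_k$ is $(2^{-n}-b_k2^{-j})/(1+2^{1-n})$. Summing over
$j>n$, we find
\[
(f_k-R_{n,\mathbf m,k})(z)=\frac{z^{n+1}}{(2^n+2)(1-\alpha_nz)}
\left(\frac1{1-z}-\frac{b_k}{2-z}\right).
\]
By Proposition~\ref{content}, $R_1^*=R_2^*=2$. The only pole of
$\mathbf f$ in $\mathbf D^*$ is the simple pole $a=1$, so
Theorem~\ref{main} applies.

Here $R_{n,\mathbf m,2}(1/2)=f_2(1/2)$ for every $n$. Hence the
exceptional set $E_2$ in iii) cannot be omitted, and \eqref{rateR} is
strict for $K=\{1/2\}$. Moreover, the normalized denominators
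$1-\alpha_nz$ tend to $1-z$, whereas the normalized polynomial with a
simple zero at $1$ is $z-1$. Hence the proviso in iv) cannot be omitted
either.

\begin{thebibliography}{99}

\bibitem{Bea} K. Beauduin, Meromorphic order from Taylor coefficients,
least singular values of Hankel matrices and rational approximants,
arXiv:2610.39453 (2026).

\bibitem{BLZ} N. Bosuwan, G. L\'opez Lagomasino, Y. Zaldivar Gerpe,
Direct and inverse results for multipoint Hermite-Pad\'e approximants,
arXiv:1810.07061 (2018).

\bibitem{CCL} J. Cacoq, B. de la Calle Ysern, G. L\'opez Lagomasino,
Incomplete Pad\'e approximation and convergence of row sequences of
Hermite-Pad\'e approximants, J. Approx. Theory 170 (2013) 59--77.
Our comments refer to the preprint arXiv:1111.2774.

\bibitem{CCL2} J. Cacoq, B. de la Calle Ysern, G. L\'opez Lagomasino,
Direct and inverse results on row sequences of Hermite-Pad\'e
approximants, Constr. Approx. 38 (2013) 133--160.

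\bibitem{gon} A.A. Gonchar, On the convergence of generalized Pad\'e
approximants of meromorphic functions, Sb. Math. 27 (1975) 503--514.

\bibitem{gon2} A.A. Gonchar, Poles of rows of the Pad\'e table and
meromorphic continuation of functions, Sb. Math. 43 (1982) 527--546.

\bibitem{GG} A.A. Gonchar, L.D. Grigorjan, On estimates of the norm of
the holomorphic component of a meromorphic function, Sb. Math. 28
(1976) 571--575.

\bibitem{GS} P.R. Graves-Morris, E.B. Saff, A de Montessus theorem for
vector-valued rational interpolants, Lecture Notes in Math. 1105,
Springer, Berlin, 1984, pp. 227--242.

\bibitem{Lop} G. L\'opez Lagomasino, On row sequences of Pad\'e and
Hermite-Pad\'e approximation, arXiv:1502.03958 (2015).

\bibitem{Mon} R. de Montessus de Ballore, Sur les fractions continues
alg\'ebriques, Bull. Soc. Math. France 30 (1902) 28--36.

\bibitem{Saff} E.B. Saff, An extension of Montessus de Ballore's
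theorem on the convergence of interpolating rational functions,
J. Approx. Theory 6 (1972) 63--67.

\end{thebibliography}

\end{document}
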